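\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\bZ}{\mathbb{Z}}

\title[An elementary solution of the $(6,4)$-problem]{An elementary solution of the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f^{(3)}(n;6,4)$ be the largest size of a family of triples on $n$ points in which any four triples span at least seven points. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko proved that $f^{(3)}(n;6,4)=\left(\frac{7}{36}+o(1)\right)n^2$, deriving the lower bound from the theory of conflict-free hypergraph matchings. We give a short proof from first principles. The lower bound is an explicit construction based on linear equations with coefficients $\pm1$ and $\pm2$, and the upper bound follows by counting pairs of vertices in two ways.
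\end{abstract}

\maketitle

\section{Introduction}

An \textit{$(s,k)$-configuration} in a $3$-uniform hypergraph (a \textit{$3$-graph}) is a set of $k$ edges which together span at most $s$ vertices. Write $f^{(3)}(n;s,k)$ for the largest number of edges in an $n$-vertex $3$-graph that is \textit{$(s,k)$-free}, meaning that it has no such configuration. Brown, Erd\H{o}s and S\'os~\cite{BES} showed that $f^{(3)}(n;k+2,k)=\Theta(n^2)$ for each $k\ge2$, and conjectured that $n^{-2}f^{(3)}(n;k+2,k)$ converges. Steiner triple systems give the limit $1/6$ for $k=2$, and Glock~\cite{Glock} obtained the limit $1/5$ for $k=3$. The case $k=4$ is the following theorem.

\begin{theorem}[Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}]\label{thm:main}
$\lim_{n\to\infty}n^{-2}f^{(3)}(n;6,4)=\frac{7}{36}$.
\end{theorem}

The conjecture was then proved for all $k$ by Delcourt and Postle~\cite{DPlimit}, and the values of the limit for larger $k$ are the subject of~\cite{BPSWZ,CWZ,CHL,GKLPS,LW,PS}. The lower bounds in these works rest on the packing theorem \cite[Theorem~3.1]{GJKKLP}, as does the lower bound in Theorem~\ref{thm:main}. The packing theorem is in turn deduced from the conflict-free matching theorem of Delcourt and Postle~\cite{DPmatch} and of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}, which is proved by a long analysis of a nibble or of a random greedy process. We know of no earlier proof of Theorem~\ref{thm:main} that avoids this machinery.

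The purpose of this paper is to prove Theorem~\ref{thm:main} with no probability and no appeal to outside results.

\subsection*{Notation and terminology.}
We identify a $3$-graph $G$ with its set of edges, write $V(G)$ for its vertex set, and abbreviate $\{x,y,z\}$ to $xyz$. An edge \textit{covers} the three pairs that it contains. A \textit{diamond} is a set $\{abx,aby\}$ of two distinct edges with two vertices in common; its \textit{common pair} is $ab$ and its \textit{tips} are $x$ and $y$. We call a $3$-graph \textit{separated} if any two distinct diamonds in it share at most one vertex. The ring of integers modulo $q$ is denoted by $\bZ_q$.

\subsection*{Overview of the proof and plan of the paper.}
As in~\cite{GJKKLP}, we begin by packing copies of a certain $3$-graph $T_7$ with seven edges. However, we make no attempt to avoid $(6,4)$-configurations while doing so, and thus a simple cyclic packing will do. The result is a separated $3$-graph $B$. In Section~\ref{sec:prelim} we note that separated $3$-graphs have only two kinds of $(6,4)$-configurations.

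In Section~\ref{sec:lower} we get rid of these. Each vertex of $B$ is replaced by many copies, labelled by vectors with no zero coordinate, and each edge is replaced by the solutions of a linear equation. For any one configuration in $B$, it is easy to choose coefficients for which its four equations force a label to be zero. Since different coordinates may use different coefficients, all configurations can be destroyed at once, at a negligible cost in density. Section~\ref{sec:upper} contains the upper bound. It uses the tight components and the pair counts of~\cite{GJKKLP}, but two inequalities replace the merging of components into clusters and the optimisation over clusters.

Several other ingredients have a history. Inflating the blocks of a design by Latin squares is classical, as are difference families such as the one we use in $\bZ_{37}$ (see~\cite{Handbook}). Latin squares without $2\times2$ subsquares, such as the addition table of $\bZ_q$ for odd $q$, are a standard tool for avoiding Pasch configurations (see~\cite{LCGG}). Sparse hypergraphs were built from linear equations by Ruzsa and Szemer\'edi~\cite{RS} and by Shangguan and Tamo~\cite{ST}, among others. Taking a product with one factor for each obstruction is familiar from the construction of graph covers of large girth. Finally, Bodn\'ar, Pikhurko, Sun, Wang and Zeng~\cite[Section~3]{BPSWZ} use linear maps to confine troublesome pairs to a sparse graph before they apply the packing theorem; our treatment of the configuration $C$ below is similar in spirit.

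\section{Preliminaries}\label{sec:prelim}

In a separated $3$-graph, each edge lies in at most one diamond. Moreover, if $D$ is a diamond and $e\notin D$ is an edge, then
\begin{equation}\label{eq:meet}
|e\cap V(D)|\le1\quad\text{or}\quad e\cap V(D)\text{ consists of the two tips of }D.
\end{equation}
Indeed, otherwise $e$ contains a pair covered by an edge of $D$, and that edge lies in two diamonds.

Consider the following $3$-graphs on six vertices, the first of which is the Pasch configuration:
\[
P=\{uvw,\ uv'w',\ u'vw',\ u'v'w\},\qquad C=\{abx,\ aby,\ xyc,\ acd\}.
\]

\begin{lemma}\label{lem:types}
Every $(6,4)$-configuration $S$ in a separated $3$-graph is a copy of $P$ or of $C$.
\end{lemma}

\begin{proof}
Suppose first that $S$ has no diamond. Three edges through one vertex would span seven vertices, so all degrees in $S$ are at most two. As they sum to $12$, there are six vertices, each lying in exactly two edges. Distinct vertices lie in distinct pairs of edges, so each of the six pairs of edges meets in a vertex of its own. Thus $S$ is a copy of $P$.

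Now let $S=D\cup\{e,f\}$, where $D=\{abx,aby\}$ is a diamond. At most two vertices of $S$ lie outside $V(D)$. If each of $e,f$ contained two such vertices, then $\{e,f\}$ would be a diamond with both tips in $V(D)$, which is impossible. By~\eqref{eq:meet}, we may therefore assume that $e=xyc$ with $c\notin V(D)$. The edge $f$ has at least two vertices in $\{a,b,x,y,c\}$. It contains no pair covered by $abx$, $aby$ or $xyc$, since this would create a second diamond with at least two vertices in $V(D)$. So $f$ meets $\{a,b,x,y,c\}$ exactly in $ac$ or in $bc$, and $S$ is a copy of $C$.
\end{proof}

\section{Lower bound}\label{sec:lower}

The lower bound comes from the next theorem. Note that $B$ is allowed to contain any number of $(6,4)$-configurations.

\begin{theorem}\label{thm:lift}
If $B$ is a separated $3$-graph on $m$ vertices, then
\[
\liminf_{n\to\infty}n^{-2}f^{(3)}(n;6,4)\ge\frac{|B|}{m^2}.
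\]
\end{theorem}

We first show how it gives the constant $7/36$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We place the $3$-graph $T_7$ of~\cite{GJKKLP} in $\bZ_{37}$. It consists of the edge $\{1,10,26\}$ and the three diamonds in the table below, and it has no other diamonds. The last column lists, up to sign, the six differences between the vertices of each diamond.
\[
\begin{array}{c|c|l}
\text{tips}&\text{common pair}&\text{differences}\\ \hline
1,\ 10&28,\ 32&4,\ 6,\ 9,\ 10,\ 15,\ 18\\
10,\ 26&21,\ 24&2,\ 3,\ 5,\ 11,\ 14,\ 16\\
26,\ 1&18,\ 25&1,\ 7,\ 8,\ 12,\ 13,\ 17
\end{array}
\]
The pairs covered by $T_7$ are exactly the $18$ pairs inside these three $4$-sets. Each of $1,\dots,18$ appears once in the last column, so every pair in $\bZ_{37}$ is covered by exactly one translate of $T_7$.

Let $m=37^s$ with $s\ge1$. Identify each line of the affine space $\bZ_{37}^s$ with $\bZ_{37}$, put the $37$ translates of $T_7$ on it, and let $B$ be the union of all these copies. Two points lie on a unique line, so every pair is covered by exactly one copy. Hence $|B|=\frac7{18}\binom m2$, and each diamond of $B$ lies within one copy. It follows that every pair lies in the vertex set of exactly one diamond, so $B$ is separated. Theorem~\ref{thm:lift} now gives the lower bound $\frac7{36}(1-\frac1m)$, and we let $s\to\infty$.
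\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:lift}.}
Let $q\ge7$ be an integer with $q\equiv1\pmod 6$, so that $2$ and $3$ are invertible in $\bZ_q$.

\subsection*{Step 1. Destroying one configuration.}
A \textit{weighting} $\alpha$ of $B$ is a choice of integers $\alpha_{e,v}\in\{\pm1,\pm2\}$ for all $v\in e\in B$. It attaches to each edge $e$ the linear form $\sum_{v\in e}\alpha_{e,v}z_v$. We call $\alpha$ \textit{proper} if, for every diamond $\{e,f\}$ with common pair $ab$, exactly one of the equalities
\[
|\alpha_{e,a}|=|\alpha_{e,b}|,\qquad|\alpha_{f,a}|=|\alpha_{f,b}|
\]
holds. Whatever the form of $e$ is, the form of $f$ can be chosen to meet this condition. Since the diamonds of $B$ are edge-disjoint, any choice of forms on a set $S\subseteq B$ extends to a proper weighting, provided that the diamonds contained in $S$ meet the condition. In particular, proper weightings exist.

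\begin{claim}\label{cl:kill}
For each copy $S$ of $P$ or $C$ in $B$, there is a proper weighting for which the four forms of $S$ have no common zero in $(\bZ_q\setminus\{0\})^{V(S)}$.
\end{claim}

\begin{proof}
For $P$, which has no diamond, take the forms
\[
z_u+z_v+z_w,\qquad z_u+z_{v'}+z_{w'},\qquad z_{u'}-z_v-z_{w'},\qquad -z_{u'}-z_{v'}-z_w.
\]
Their sum is $2z_u$, so a common zero has $z_u=0$. For $C$, take the forms
\[
z_a+z_b+z_x,\qquad -2z_a-z_b+z_y,\qquad -z_x-z_y+z_c,\qquad z_a-z_c+z_d.
\]
Their sum is $z_d$, and the only diamond $\{abx,aby\}$ meets the condition. In both cases the forms extend to a proper weighting.
\end{proof}

\subsection*{Step 2. Defining the $3$-graph $G$.}
We now use all proper weightings at once. Let $W$ be the set of proper weightings of $B$, and note that $h=|W|\ge1$ does not depend on $q$. We work in the ring $R=\bZ_q^W$, with coordinatewise operations. For $v\in e\in B$, put $A_{e,v}=(\alpha_{e,v})_{\alpha\in W}$, which is an invertible element of $R$. For every diamond $\{e,f\}$ with common pair $ab$,
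\begin{equation}\label{eq:det}
\text{both elements }A_{e,a}A_{f,b}\pm A_{e,b}A_{f,a}\text{ are invertible in }R.
\end{equation}
Indeed, for proper $\alpha$ the integers $|\alpha_{e,a}\alpha_{f,b}|$ and $|\alpha_{e,b}\alpha_{f,a}|$ are $1,2$ or $2,4$ in some order, so their sum and their difference divide $6$.

Let $X=(\bZ_q\setminus\{0\})^W\subseteq R$. The $3$-graph $G$ has vertex set $V(B)\times X$, and its edges are the triples $\{(u,z_u),(v,z_v),(w,z_w)\}$ such that
\begin{equation}\label{eq:edge}
e=uvw\in B\qquad\text{and}\qquad A_{e,u}z_u+A_{e,v}z_v+A_{e,w}z_w=0.
\end{equation}
For a vertex $p$ of $G$ we write $p=(\pi(p),z(p))$, and call $\pi(p)$ its \textit{projection} and $z(p)$ its \textit{label}.

In~\eqref{eq:edge}, any two labels determine the third. So two distinct edges of $G$ with the same projection share at most one vertex. Consequently, $\pi$ maps each diamond of $G$ isomorphically onto a diamond of $B$.

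\subsection*{Step 3. Verifying that $G$ is $(6,4)$-free.}
We need two more claims.

\begin{claim}\label{cl:sep}
The $3$-graph $G$ is separated.
\end{claim}

\begin{proof}
Suppose that two diamonds of $G$ share two vertices. Then so do their projections, which are therefore the same diamond $\{e,f\}$ of $B$, say with $e=abx$ and $f=aby$. Subtracting corresponding labels gives $\xi_a,\xi_b,\xi_x,\xi_y\in R$, at least two of which are zero, such that
\[
A_{e,a}\xi_a+A_{e,b}\xi_b+A_{e,x}\xi_x=0,\qquad A_{f,a}\xi_a+A_{f,b}\xi_b+A_{f,y}\xi_y=0.
\]
If $\xi_x=\xi_y=0$, then $\xi_a=\xi_b=0$ by~\eqref{eq:det}. Otherwise, two of the variables in one equation vanish, hence so does the third, and then the other equation makes the fourth vanish. Thus the two diamonds coincide.
\end{proof}

\begin{claim}\label{cl:inj}
The map $\pi$ is injective on the vertex set of every copy of $P$ or $C$ in $G$.
\end{claim}

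\begin{proof}
Vertices in a common edge of $G$ have distinct projections. Consider first a copy of $C$, with vertices named as in Section~\ref{sec:prelim}. Its diamond is mapped isomorphically onto a diamond $D$ of $B$. The edge $\pi(xyc)$ contains both tips of $D$, so $\pi(c)\notin V(D)$ by~\eqref{eq:meet}. Then the edge $\pi(acd)$ is not in $D$ and contains the vertex $\pi(a)$ of the common pair of $D$, so $\pi(d)\notin V(D)$, again by~\eqref{eq:meet}. As $\pi(c)\ne\pi(d)$, the six projections are distinct.

In a copy of $P$, the only pairs that $\pi$ can identify are $uu'$, $vv'$ and $ww'$. If it identified exactly one of them, say $uu'$, then the edge $\pi(uvw)$ would lie in two diamonds of $B$, one with $\pi(u'vw')$ and one with $\pi(u'v'w)$. So if $\pi$ is not injective, we may assume by symmetry that $\pi(v)=\pi(v')=a$ and $\pi(w)=\pi(w')=b$. Then $uvw$ and $uv'w'$ have the same projection $e$, while $u'vw'$ and $u'v'w$ have the same projection $f$. Put $\xi=z(v)-z(v')$ and $\eta=z(w)-z(w')$. Subtracting the equations of these edges in pairs gives
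\[
A_{e,a}\xi+A_{e,b}\eta=0,\qquad A_{f,a}\xi-A_{f,b}\eta=0.
\]
The determinant of this system is invertible: if $e\ne f$ this is~\eqref{eq:det}, and if $e=f$ it equals $-2A_{e,a}A_{e,b}$. Hence $\xi=0$, so $v=v'$, a contradiction.
\end{proof}

Suppose that $G$ has a $(6,4)$-configuration. By Claim~\ref{cl:sep} and Lemma~\ref{lem:types}, it is a copy of $P$ or $C$. By Claim~\ref{cl:inj}, it projects isomorphically onto a copy $S$ of $P$ or $C$ in $B$. Let $\alpha\in W$ be the weighting that Claim~\ref{cl:kill} provides for $S$. By~\eqref{eq:edge}, the $\alpha$-coordinates of the six labels are a common zero of the four forms of $S$. But they are all nonzero, since the labels lie in $X$. This contradicts the choice of $\alpha$, so $G$ is $(6,4)$-free.

\subsection*{Step 4. Counting edges.}
A linear form in three variables with invertible coefficients has exactly $(q-1)(q-2)$ zeros in $(\bZ_q\setminus\{0\})^3$. Indeed, the first variable may take any nonzero value, and the second may take any nonzero value except the one that makes the third vanish. Therefore
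\[
|V(G)|=m(q-1)^h\qquad\text{and}\qquad|G|=|B|(q-1)^h(q-2)^h.
\]
Given a large $n$, choose the largest $q\equiv1\pmod6$ with $m(q-1)^h\le n$, and add isolated vertices to $G$ until it has $n$ vertices. As $m$ and $h$ are fixed, we have $q\to\infty$ and $m(q-1)^h=(1-o(1))n$ as $n\to\infty$. Hence $|G|=(1-o(1))|B|n^2/m^2$, which proves Theorem~\ref{thm:lift}.\qed

\section{Upper bound}\label{sec:upper}

Let $G$ be any $(6,4)$-free $3$-graph on $n$ vertices. Join two edges of $G$ when they form a diamond, and call the connected components of the resulting graph the \textit{(tight) components} of $G$. A connected set of $j$ edges spans at most $j+2$ vertices, so each component has at most three edges.

\subsection*{Step 1. Discarding dense components.}
If a component has three edges on four vertices, then no other edge meets it, as that would give a $(6,4)$-configuration. Such components are thus vertex-disjoint and have at most $3n/4$ edges in total. Discard them, and let $c_j$ be the number of remaining components with $j$ edges.

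\subsection*{Step 2. Counting pairs.}
Two edge-disjoint diamonds share at most one vertex, or else they would form a $(6,4)$-configuration. Since the vertex set of a diamond contains six pairs,
\begin{equation}\label{eq:one}
6c_2\le\binom n2.
\end{equation}

Next, assign to each component with one or two edges the three or five pairs that it covers. A remaining component with three edges has five vertices, and is the union of two diamonds with exactly three common vertices. Assign to it the $6+6-3=9$ pairs that lie in the vertex set of at least one of these two diamonds.

Suppose that some pair is assigned to two components. They cannot both have at most two edges, because edges covering the same pair lie in the same component. They cannot both have three edges, because then two edge-disjoint diamonds would share the pair. So one of them has three edges and the other has an edge covering the pair. These four edges span at most six vertices, a contradiction. Therefore
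\begin{equation}\label{eq:two}
3c_1+5c_2+9c_3\le\binom n2.
\end{equation}
Adding~\eqref{eq:one} to six times~\eqref{eq:two} gives $18(c_1+2c_2+3c_3)\le7\binom n2$. Hence
\[
|G|\le\frac7{18}\binom n2+\frac{3n}4,
\]
and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Concluding remarks}

Theorem~\ref{thm:lift} may be compared with the case $(r,t,k)=(3,2,4)$ of \cite[Corollary~3.2]{GJKKLP}, which has the same conclusion but requires the starting $3$-graph to be $(6,4)$-free already. Being separated is only a condition on how pairs of vertices are shared, and this is why an ordinary design is enough as input. The price is that the number $h$ of coordinates is very large, so the construction approaches the limit slowly.

The paper~\cite{GJKKLP} also determines the corresponding limits for three edges and for higher uniformities. We have not reproved those results, nor the general packing theorem. The product in Step~2 of Section~\ref{sec:lower} handles configurations that project injectively, whereas the others were excluded by hand in Claims~\ref{cl:sep} and~\ref{cl:inj}. It would be interesting to know how far this can be done for larger configurations, perhaps with non-linear equations.

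\end{document}
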